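\documentclass{amsart}
\usepackage{fullpage,amssymb}

\title{Limits of elliptic biorthogonal functions with varying bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\begin{abstract}
We determine the non-degenerate limits of the elliptic hypergeometric biorthogonal functions when the parameters, the coordinate and both bases vary arbitrarily, provided that $q$ does not tend to $0$, $\infty$ or a non-trivial torsion point. The limits are exactly the regular solutions of a Pearson equation on a biquadratic curve. Apart from certain resonant solutions, the basic hypergeometric limits form the 38 families of van de Bult and Rains. The limits with $q\to1$ form 24 families, which contain the Askey scheme, and we give a measure for each. The proviso on $q$ cannot be dropped: for $q$ of order $p^{1/2}$ we obtain the nonsymmetric Askey--Wilson polynomials.
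\end{abstract}

\maketitle

The rational functions of Spiridonov and Zhedanov \cite{SZ1,S2} are biorthogonal with respect to the elliptic beta integral. They depend on two bases $p$ and $q$, and on six parameters subject to one relation. Many classical families are limits of them, and one would like to know the whole boundary.

Van de Bult and Rains \cite{vdBR} classified the limits of one particular shape. They fix $q$, let $p\to0$, and multiply the variable and generic constant parameters by real powers of $p$. They find 38 systems, including the $q$-Askey scheme, and they extend the result to several variables in \cite{vdBRm}. This leaves open whether other paths to the boundary give other systems, and it does not reach the ordinary hypergeometric level. On that level the orthogonal polynomials and their limit transitions are well understood \cite{KLS,K}. Several biorthogonal families are also known \cite{A,GM,TVZ,W}, as are the limits of the integrals \cite{R1}, but we know of no classification. The recent approach through Leonard trios \cite{CG+} settles the case belonging to Wilson's rational functions and leaves the general problem open.

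Here we make no assumption on how the parameters vary, we allow arbitrary M\"obius transformations of the variable, and we let $q$ move. Our only hypothesis, (H) below, concerns the bases. For $p\to0$ it allows $q$ to tend to $1$, or to any non-zero number which is not a root of unity. We obtain the following results.
\begin{itemize}
\item The non-degenerate limits are precisely the non-degenerate solutions of a Pearson equation (Theorem \ref{thmmain}).
\item The non-resonant limits form one elliptic class, 38 basic classes and 24 ordinary classes, and all of these occur (Theorem \ref{thmclasses}). The basic classes are those of \cite{vdBR}. Resonant limits really exist, even for fixed $q$, but they are of an elementary nature.
\item For each excluded limiting value of $q$ the characterization is false (Section \ref{secsharp}).
\end{itemize}
We do not classify the limits at the excluded values of $q$, and we do not sort the resonant limits into classes.

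Pearson equations for biorthogonal rational functions go back to Rahman and Suslov \cite{RS}. Divided differences on biquadratic curves are due to Spiridonov and Zhedanov \cite{SZ2} and Magnus \cite{M}. The principle that elliptic difference equations degenerate along with a curve on a rational surface is developed by Rains \cite{R2}. What we add is a proof that a non-degenerate limit forces the curve to converge, a converse, and the resulting classification. No asymptotics of hypergeometric series are needed.

After fixing notation, we define biorthogonal systems and their limits in Section \ref{secsys}, and the Pearson equation in Section \ref{secpearson}. Section \ref{seclim} characterizes the limits and Section \ref{secclass} divides them into classes. Section \ref{secmeas} lists the ordinary classes with their measures, and Section \ref{secsharp} deals with the excluded bases. The basic classes are tabulated in the appendix.

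\section{Notation}

We put $(x;q)=\prod_{r\ge0}(1-xq^r)$ and $\theta(x)=\theta(x;p)=(x;p)(p/x;p)$. For $k\ge0$ let $\theta(x)_k=\prod_{r=0}^{k-1}\theta(xq^r)$ and $\theta(x)_{-k}=1/\theta(xq^{-k})_k$. Several arguments, or signs $\pm$, stand for a product. The elliptic gamma function
\[
\Gamma_e(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx}
\]
satisfies $\Gamma_e(qx)=\theta(x)\Gamma_e(x)$ and $1/\Gamma_e(z^{\pm2})=\theta(z^2;p)\theta(z^{-2};q)$.

For $(g_2,g_3)\in\C^2$ the periods of the Weierstrass function $\wp$ form a discrete group of rank 2, 1 or 0, which determines $g_2$ and $g_3$. We say that such groups converge if their invariants do. Our bases satisfy $0<|p|<1$ and $q\in\C^*$, with no positive power of $q$ in $p^\Z$. We fix a value of $\log q$ and set
\[
\Lambda(p,q)=\{u\in\C\mid q^u\in p^\Z\}.
\]
In terms of Eisenstein series, its invariants are $(\log q)^4E_4(p)/12$ and $-(\log q)^6E_6(p)/216$. The hypothesis on a sequence of bases is
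\begin{equation}\tag{H}
\Lambda(p_k,q_k)\to\Lambda,\qquad \Lambda\cap\Z=\{0\}.
\end{equation}
If $(p_k,q_k)\to(p_0,q_0)$ with $|p_0|<1$ and $q_0\in\C^*$, then (H) holds in the following cases:
\begin{itemize}
\item $p_0\ne0$ and $q_0$ has infinite order in $\C^*/p_0^\Z$, where $\Lambda$ has rank 2;
\item $p_0=0$ and $q_0$ is not a root of unity, where $\Lambda$ has rank 1;
\item $q_0=1$, where $\Lambda$ has rank 0.
\end{itemize}

\section{Biorthogonal systems}\label{secsys}

Given sequences $(a_i)_{i\ge1}$ and $(b_j)_{j\ge1}$ in $\PP^1$, let $V_{m,n}$ be the space of rational functions whose polar divisor is at most $a_1+\dots+a_m+b_1+\dots+b_n$. We choose a linear form vanishing at each pole. Taking numerators then identifies $V_{m,n}$ with the binary forms of degree $m+n$.

\begin{definition}
A \emph{system} consists of two such sequences and a linear functional $L$ on $\bigcup V_{m,n}$ with $L(1)=1$. It is \emph{regular} if the pairing $L(gh)$ on $V_{n,0}\times V_{0,n}$ is non-degenerate for all $n$. A sequence of systems \emph{converges} if the poles converge and, for convergent choices of the linear forms, the functionals on numerators converge for all $m,n$.
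\end{definition}

A regular system has biorthogonal functions $R_n\in V_{n,0}$ and $S_n\in V_{0,n}$, unique up to scalars. Products of elements of $V_{n,0}$ and $V_{0,n}$ span $V_{n,n}$. So once the poles converge, regular systems have a regular limit exactly when suitably rescaled $R_n$ and $S_n$ tend to linearly independent families and the $L(R_nS_n)$ have non-zero limits. This is the kind of limit sought in \cite{vdBR}.

A non-zero form \emph{annihilates} a functional on $V_{m,n}$ if the functional vanishes on all numerators divisible by that form. Thus regularity means that for no $n$ does a form of degree $n$ annihilate $L|_{V_{n,n}}$.

\begin{definition}
Let $t_0t_1\cdots t_5=pq$, with $t_r^2$ and $t_rt_s^{\pm1}$ $(r\ne s)$ outside $p^\Z q^\Z$. Let $X$ be any function of degree two on $\C^*/p^\Z$ with $X(1/z)=X(z)$. The \emph{elliptic system} in the variable $x=X(z)$ has poles $a_i=X(t_4q^{-i})$, $b_j=X(t_5q^{-j})$, and
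\[
L\Big(\prod_{r=0}^5\theta(t_rz^{\pm1})_{k_r}\Big)=\prod_{r<s}\theta(t_rt_s)_{k_r+k_s}\qquad\Big(\sum k_r=0,\quad k_0,\dots,k_3\ge0\ge k_4,k_5\Big).
\]
\end{definition}

The functions on the left span $\bigcup V_{m,n}$. By Spiridonov's beta integral \cite{S1}, if $|q|<1$ and $|t_r|<|q|^{\max(m,n)}$, then $L|_{V_{m,n}}$ is a multiple of integration over the unit circle against
\[
\Delta(z)\frac{dz}{z},\qquad \Delta(z)=\frac{\prod_r\Gamma_e(t_rz^{\pm1})}{\Gamma_e(z^{\pm2})}.
\]
The formulas for $L$ are therefore consistent there, and everywhere by analytic continuation. The associated $R_n$ and $S_n$ are the elliptic biorthogonal functions, and $t_4,t_5$ are the parameters $u_0,u_1$ of \cite{vdBR}. The freedom in $X$ accounts for all M\"obius transformations.

\section{The Pearson equation}\label{secpearson}

Let $f$ be a binary quartic, and let $\Lambda(f)$ be the period group belonging to its invariants $g_2,g_3$. We always assume $\Lambda(f)\cap\Z=\{0\}$. If $f\neq0$, take a non-constant solution of $x'(u)^2=f(x(u))$, and let $Q=Q_f\subset\PP^1\times\PP^1$ be the closure of the set of points $(x(u),x(u\pm\frac12))$. If $f=0$, let $Q$ be the doubled diagonal. By Weierstrass's formula \cite[\S20.6]{WW}, this curve of bidegree $(2,2)$ has equation
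\[
Q(x,y)=\frac{\big(2\wp(\frac12)(x-y)^2-f(y)-\frac12f'(y)(x-y)-\frac1{12}f''(y)(x-y)^2\big)^2-f(x)f(y)}{(x-y)^2}.
\]
In particular it depends continuously on $f$. Up to M\"obius transformations there are six types.
\begin{center}
\begin{tabular}{c|c|c|c}
Root multiplicities of $f$&$x(u)$&$Q$&Rank of $\Lambda(f)$\\\hline
$1,1,1,1$&elliptic&smooth&2\\
$2,1,1$&$q^u+q^{-u}$&one node&1\\
$2,2$&$q^u$&two components, two nodes&1\\
$3,1$&$u^2$&one cusp&0\\
$4$&$u$&two tangent components&0\\
$f=0$&&doubled diagonal&0
\end{tabular}
\end{center}

We read off some properties. No fibre of either projection is a component of $Q$. The singular points lie over the multiple roots of $f$, and a fibre through a singular point meets $Q$ nowhere else. Let $\iota_x$ exchange the two points with the same $x$, and $\iota_y$ those with the same $y$. Then $\tau=\iota_x\iota_y$ fixes the singular points. On smooth points it shifts $u$ by $\pm1$, so it has no smooth periodic point.

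\begin{definition}
A \emph{datum} consists of a quartic $f$, a form $B(x,y)$ of bidegree $(2,1)$ with no component in common with $Q$, taken up to scalars, and two \emph{marked points} $P_a,P_b$ with $P_a+P_b\le B\cdot Q$. Its poles are defined by $\tau^iP_a=(a_i,a'_{i+1})$ and $\tau^jP_b=(b_j,b'_{j+1})$ for $i,j\ge0$.
\end{definition}

We call the six points of the intersection cycle $B\cdot Q$ the \emph{roots} of $B$. They move continuously with $f$ and $B$. Note that $Q(x,a_i')$ vanishes at $x=a_{i-1}$ and $x=a_i$. Let
\[
W_{m,n}=\Big\{\frac{G(y)}{\prod_{i=1}^m(y-a_i')\prod_{j=1}^n(y-b_j')}\ \Big|\ \deg G<m+n\Big\}.
\]
For a function $g$ on $Q$, let $\D g(x)$ be the sum of the residues of $g\,dy/Q$ at the roots $y_\pm$ of $Q(x,\cdot)$. This is the divided difference of $g$ at $y_\pm$, divided by the coefficient of $y^2$ in $Q$. Define $TF=\D(BF)$. If $F$ is viewed as a section of $\OO(-1)$, this is covariant under separate M\"obius transformations of $x$ and $y$. We may therefore take the points under consideration to be finite. By the residue theorem,
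\begin{equation}\label{eqT}
T\Big(\frac1{y-c}\Big)=-\frac{B(x,c)}{Q(x,c)}.
\end{equation}
Since $B(a_0,a_1')=B(b_0,b_1')=0$, this gives $TW_{m,n}\subset V_{m,n}$ when the poles are distinct. The inclusion follows for all data by continuity. The matrix of $T$ on numerators depends holomorphically on the datum.

\begin{definition}
A \emph{solution} of a datum, or \emph{Pearson system}, is a system with these poles such that $L(TW_{m,n})=0$ for all $m,n$. The datum is \emph{resonant} if $T$ has a non-zero kernel on some $W_{m,n}$.
\end{definition}

As $\dim W_{m,n}=\dim V_{m,n}-1$, a non-resonant datum has at most one solution.

\begin{proposition}\label{propell}
An elliptic system solves a datum with $\Lambda(f)=\Lambda(p,q)$. Conversely, if $\Lambda(f)=\Lambda(p,q)$ and $B$ lies outside a countable union of hypersurfaces, then the datum is solved by an elliptic system with bases $p,q$.
\end{proposition}
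\begin{proof}
Take $x(u)=X(q^u)$, so that $Q$ is parametrized by $x=X(z)$ and $y=X(w)$, where $w=q^{1/2}z$. By the balancing condition,
\[
\phi(z)=\frac{\prod_r\theta(t_rz)}{z\,\theta(z^2)\,\theta(cw^{\pm1})}
\]
is invariant under $z\mapsto pz$. Its poles are the fixed points of $\iota_x$ and the two points with $y=X(c)$. Every section of $\OO(2,1)$ on $Q$ is the restriction of a form. Hence $\phi$ is a multiple of $B/((y-X(c))\,\partial_yQ)$, where $B$ has the roots $z=1/t_r$. Mark $1/t_4$ and $1/t_5$. This gives the right $a_i,b_j$, and $a_i'=X(t_4q^{1/2-i})$. Moreover $T(1/(y-X(c)))$ is a multiple of $\phi(z)+\phi(1/z)$. Now
\[
\Delta(z)\phi(z)=q^{1/2}\,\frac{\theta(w^2;q)}{w}\,\frac{\prod_r\Gamma_e(q^{1/2}t_rw^{\pm1})}{\theta(cw^{\pm1})}
\]
changes sign under $w\mapsto1/w$. Let $c=t_4q^{1/2-i}$, $|q|<1$ and $|t_r|<|q|^i$. The poles $w^{\pm1}=cp^{-k}$ with $k\ge1$ are cancelled by zeros of $\Gamma_e(q^{1/2}t_4w^{\pm1})$, so there are no poles between $|z|=1$ and $|w|=1$. The integral therefore vanishes. The same holds for $t_5$, and the general case follows by analytic continuation.

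Conversely, $x(u)$ is even after a translation, so it equals $X(q^u)$ for some $X$. By Abel's theorem the roots of $B$ can be written as $1/t_r$ with $\prod t_r=pq$.
\end{proof}

\begin{lemma}\label{lemker}
Fix $f$, $m$ and $n$.
\begin{enumerate}
\item[(a)] The kernel of $T$ on $W_{m,n}$ has dimension at most one.
\item[(b)] The $B\in\PP^5$ for which it is non-zero for some marking form a set of dimension at most three.
\item[(c)] If it is non-zero and $L$ is a solution, then one form of degree $m+n+1$ annihilates $L|_{V_{M,0}}$ for all large $M$. The same holds for $V_{0,M}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $G\in\C(y)$ and $\D G=0$, then $G$ is constant. Indeed $G$ is $\tau$-invariant when $Q$ is reduced, and $G'=0$ on the doubled diagonal. Next, $TF=0$ means that $BF$ equals some $H\in\C(x)$ on $Q$. The quotient $G$ of two such $F$ satisfies $\D G=0$, which proves (a).

For (b), first let $Q$ be reduced. On smooth points the divisor of $H$ is $\iota_x$-invariant and that of $F$ is $\iota_y$-invariant. So a $\tau$-orbit $\Omega$ of smooth points contains as many roots of $B$ as $\iota_x\Omega=\iota_y\Omega$ does. Only countably many orbits satisfy $\iota_x\Omega=\Omega$. Hence, up to countably many choices, the $s$ smooth roots depend on at most $s/2$ parameters. If $s=6$ they determine $B$. Otherwise $s\le4$, and with the multiplicities on the branches at the singular points they determine $B$ up to a scalar on each component. This adds at most one parameter.

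On the doubled diagonal, $TF=\sigma F'+\sigma_1F$, where $\sigma=B(x,x)\neq0$ and $\sigma_1=\partial_yB(x,x)$ together determine $B$. If $TF=0$, the finite zeros and poles of $F$ are roots of $\sigma$. So each $\sigma\in\PP^3$ allows only countably many $\sigma_1$.

For (c), let $G(y)$ have polar divisor at most $a'_{m+1}+\dots+a'_M$. Then $FG\in W_{M,n}$ and $T(FG)=H\,\D G$. From $\D(1/(y-c))=-1/Q(x,c)$ and continuity we get
\[
\D G=\frac{\pi(x)}{\prod_{i=m}^M(x-a_i)},\qquad\deg\pi<M-m.
\]
By counting dimensions, every such $\pi$ occurs. So the numerators of the $T(FG)$ are all the multiples of a fixed form of degree $m+n+1$. This form annihilates $L|_{V_{M,n}}$, and hence $L|_{V_{M,0}}$.
\end{proof}

\section{Limits of biorthogonal systems}\label{seclim}

The main difficulty is that the coordinate $x$ may zoom in on a neighborhood of a single point, in which case the curves $Q$ need not have a useful limit. We first show that this destroys regularity.

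\begin{proposition}\label{propbounded}
If elliptic systems whose bases satisfy \textup{(H)} converge to a regular system, then their quartics $f_k$ are bounded.
\end{proposition}
\begin{proof}
Suppose not. We pass to subsequences freely, starting with one on which $f_k\to\infty$, and we often omit the index $k$.

\emph{A coarser coordinate.} The function $x(u)$ is a M\"obius transform of $\wp(u)$. By the singular value decomposition, $x=U(\xi/\delta)$, where $0<\delta\le1$, the transformation $U$ is unitary, and $\xi$ is a unitary transform of $\wp$. We may assume that $U$ converges, and then that it is the identity. By (H) we have $\xi'^2=\sum_{j=0}^4\gamma_j\xi^j$ with bounded $\gamma_j$, and
\[
f_k=\sum_j\gamma_j\delta^{j-2}x^j.
\]
Put $\hat\delta=\max(|\gamma_0|^{1/2},|\gamma_1|)$, which is bounded. Since $f_k\to\infty$, we have $\rho=\delta/\hat\delta\to0$. In the coordinate $\hat x=\xi/\hat\delta=\rho x$ the quartics are bounded. They converge to a quartic $\hat f$ with period group $\Lambda$, and $(\hat f(0),\hat f'(0))\ne(0,0)$.

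From now on $Q_k$ and $B_k$ refer to the coordinate $\hat x$. Then $Q_k\to Q=Q_{\hat f}$, which is reduced, and is smooth over $\hat x=0$. We may assume that $B_k\to B\neq0$ and that the marked points converge. We choose $y$ so that the relevant values are finite. Since $\tau$ has no smooth periodic points, only finitely many of the limiting poles in the coordinate $\hat x$ equal $0$. Likewise only finitely many of the limiting $a_i'$ are roots of $Q(0,y)$. In particular, in the coordinate $x$ all but finitely many poles of the limit system are $\infty$.

\emph{A good point.} There is a point $P\in Q$ over $\hat x=0$ at which $y$ is a local coordinate and near which $B|_Q$ is not identically zero. If $Q$ is reducible, take the point on a component not contained in $B$. If $Q$ is irreducible, the condition on $B$ is automatic. If there is then only one point over $0$, it is smooth and ramified for $\hat x$, so $y$ is a coordinate. If there are two, $\iota_y$ cannot fix both, since $\tau^2$ would then fix them.

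Let $\D_P$ be the part of $\D$ coming from the roots $y$ near $y(P)$. For some $e\in\{0,1\}$ the germ $\psi=\D_P(By^e)$ at $\hat x=0$ is non-zero. Let $d$ be its order of vanishing. The corresponding germs $\psi_k$ converge to $\psi$ on a fixed disc. Let $\nu_k$ be the largest absolute value of the coefficients of $1,x,\dots,x^d$ in $\psi_k(\rho x)$. Then $\nu_k\ge c\rho^d$ for some $c>0$. So we may assume that $\psi_k(\rho x)/\nu_k$ converges locally uniformly to a polynomial $h\ne0$.

\emph{Too many relations.} Fix $j\ge0$ and put $J=j+d+1$. Near $P$ the curve $Q_k$ is a graph $\hat x=\chi_k(y)$. Define $g_k(y)=y^e\chi_k(y)^j$ near $y(P)$. If $Q(0,y)$ has a second root, define $g_k=0$ near it. Let $\Pi_k$ be a product of $2J$ factors $y-a_i'$, with fixed distinct indices, whose limits do not vanish at the roots of $Q(0,y)$. Hermite interpolation gives convergent polynomials $G_k$ of degree less than $2J$ such that
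\[
F_k=G_k/\Pi_k\equiv g_k\pmod{Q_k(0,y)^J}.
\]
We have $F_k\in W_{m,0}$ for a fixed $m$. On $Q_k$ the function $Q_k(0,y)$ is divisible by $\hat x$. Hence $TF_k=\hat x^j\psi_k(\hat x)+O(\hat x^J)$, uniformly in $k$, and so
\[
\frac{TF_k(\rho x)}{\rho^j\nu_k}\to x^jh(x).
\]
The functions on the left lie in $V_{m,0}$ and are killed by $L_k$. The limit functional thus kills $h\,\C[x]$.

Let $D$ be the product of the $x-b_j$ over the finitely many $b_j\ne\infty$. For large $n$ we have $hD\in V_{n,0}$ and $hD\,V_{0,n}\subset h\,\C[x]$. This contradicts regularity.
\end{proof}

\begin{proposition}\label{propnec}
Under \textup{(H)}, every regular limit of elliptic systems is a Pearson system with $\Lambda(f)=\Lambda$.
\end{proposition}
\begin{proof}
By Proposition \ref{propbounded} we may assume that $f_k\to f$, that $B_k\to B\ne0$, and that the marked points converge. Then $\Lambda(f)=\Lambda$, and the equations $L(TW_{m,n})=0$ pass to the limit. It remains to see that $B$ and $Q$ have no common component, since the condition $P_a+P_b\le B\cdot Q$ then follows by continuity.

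A common component $C$ would have bidegree $(1,1)$. Write $Q=CC'$ and $B=C\lambda(x)$, where $C'$ is the graph of a M\"obius transformation $\mu$. Then $TF=g(x)F(\mu(x))$ for a fixed $g\neq0$. The numerators of $TW_{1,1}$ are therefore all the quadratic multiples of one linear form. That form annihilates $L|_{V_{1,1}}$, contradicting regularity.
\end{proof}

The converse is immediate for non-resonant data. For resonant data the solution is not determined by the datum, and we use a dimension count.

\begin{proposition}\label{propsuf}
Under \textup{(H)}, every Pearson system with $\Lambda(f)=\Lambda$ is a limit of elliptic systems with bases $(p_k,q_k)$.
\end{proposition}
\begin{proof}
By a diagonal argument it suffices to approximate the first $n$ poles of each kind and $L|_{V_{n,n}}$, for fixed $n$. Let $\mathcal P$ be the variety of data with the given $f$. It is finite over an open subset of $\PP^5$. By continuity of the roots, each of its points is a limit of points with generic $B$. So it has pure dimension five.

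Let $I$ be the variety of pairs of a datum in $\mathcal P$ and a functional $\ell\neq0$ on $V_{n,n}$, up to scalars, with $\ell(TW_{n,n})=0$. Locally $I$ is cut out of $\mathcal P\times\PP^{2n}$ by $2n$ equations. Hence all its components have dimension at least five. By Lemma \ref{lemker}(a,b), the part of $I$ where $T$ has a kernel has dimension at most $3+1$. The complement of that part is thus dense, and we may assume that $T$ is injective on $W_{n,n}$.

The map $f\mapsto(g_2,g_3)$ from $\C^5$ to $\C^2$ has three-dimensional fibres, so it is open. Choose $f_k\to f$ with $\Lambda(f_k)=\Lambda(p_k,q_k)$. Choose generic $B_k\to B$, with marked points tending to $P_a,P_b$. By Proposition \ref{propell} these data are solved by elliptic systems. As the limiting $T$ is injective, their functionals converge to $L$ on $V_{n,n}$.
\end{proof}

The last two propositions together give our main result.

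\begin{theorem}\label{thmmain}
Let the bases $(p_k,q_k)$ satisfy \textup{(H)}. A regular system is a limit of elliptic systems with these bases, with arbitrarily varying parameters and coordinates, if and only if it is a Pearson system with $\Lambda(f)=\Lambda$.
\end{theorem}

\section{Classes of limits}\label{secclass}

We now ask which data have regular solutions.

\begin{proposition}\label{propsing}
If a non-resonant datum has a regular solution, then no singular point of $Q$ is a singular point of the curve $B=0$.
\end{proposition}
\begin{proof}
Let $(c,c')$ be singular on both curves. Since $B$ is linear in $y$, we have $B=(x-c)B'$ with $B'(c,c')=0$.

If $(c,c')$ is marked, then $B(x,c')$ and $Q(x,c')$ are both multiples of $(x-c)^2$. So \eqref{eqT} is a constant. It is killed by $L$, so it is zero, and the datum is resonant.

If $(c,c')$ is not marked, no pole equals $c$ or $c'$, and every $TF=(x-c)\D(B'F)$ vanishes at $c$. The unique solution is then evaluation at $c$, which is not regular.
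\end{proof}

Move a singular point of $Q$ to $(0,0)$. The roots of $Q$ near it are $y_\pm=\alpha_\pm x+o(x)$, with $\alpha_\pm\ne0$. For $k\in\Z$ let $[k]$ be the divided difference of $\alpha^k$ at $\alpha_\pm$. The ratio $\alpha_+/\alpha_-$ is either $1$ or not a root of unity, so $[k]\neq0$ for $k\ne0$. Up to a common constant factor,
\begin{equation}\label{eqlocal}
\D(x^ly^k)=[k]\,x^{l+k-1}+O(x^{l+k}).
\end{equation}
Consider the following two conditions.
\begin{enumerate}
\item[(G1)] The roots of $B$ at smooth points of $Q$ are simple and lie in different orbits of $\langle\iota_x,\iota_y\rangle$. These orbits contain no fixed point of either involution.
\item[(G2)] If $B=\beta x+\gamma y+\cdots$ vanishes at a singular point, then $\beta[k]+\gamma[k+1]\ne0$ for all $k\in\Z$.
\end{enumerate}
Condition (G2) holds automatically if $B=0$ is smooth at the point and tangent to a branch of $Q$. Otherwise it excludes countably many slopes.

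\begin{proposition}\label{propgen}
A datum satisfying \textup{(G1)} and \textup{(G2)} is non-resonant and has a regular solution.
\end{proposition}
\begin{proof}
Let $N=m+n\ge2$, and let $\ell\ne0$ be a functional on $V_{m,n}$ which kills $TW_{m,n}$. We claim that no form $\pi$ of degree $d\le N/2$ annihilates $\ell$. Suppose that one does, and take its roots and the points of $Q$ above them to be finite. On numerators, $T$ is the map $G\mapsto\D(\tilde BG)$, where
\[
\tilde B=B\prod_{i=1}^m\frac{x-a_i}{y-a_i'}\prod_{j=1}^n\frac{x-b_j}{y-b_j'}.
\]
Let $\OO$ be the ring of rational functions of $x$ which are regular at the roots of $\pi$. The pairing $\D(gg')$ on $\OO[y]/(Q)$ is perfect, and $\D(\tilde B)$ and $\D(\tilde By)$ are polynomials. Hence $\tilde B\in\OO[y]/(Q)$.

The functional $\ell$ factors through a functional $\lambda$ on $\OO/(\pi)$. The value $\lambda(\D(\tilde BG))$ depends only on the image of $G$ in $\OO[y]/(Q,\pi)$. This algebra has dimension $2d\le N$, so the polynomials of degree less than $N$ already span the image of $\C[y]$. We conclude that
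\begin{equation}\label{eqall}
\lambda(\D(\tilde BG))=0\qquad\text{for all }G\in\C[y].
\end{equation}
In particular, we can prescribe the jets of $G$ at finitely many points independently.

First consider a singular point $(0,0)$. Near it, $\tilde B$ is $B\cdot(x/y)^j$ times a unit, for some $j\ge0$. If $B(0,0)\ne0$, then $j=0$, and $\D(\tilde By^k)$ has order exactly $k-1$ for $k\ge1$ by \eqref{eqlocal}. If $B(0,0)=0$, it has order exactly $k$ for $k\geq 0$ by (G2). In both cases all jets at $x=0$ are attained. So by \eqref{eqall} the support of $\lambda$ does not contain $0$.

The set $S$ of points of $Q$ above the support of $\lambda$ therefore consists of smooth points. It is finite, non-empty and stable under $\iota_x$. Suppose $P\in S$ and $\iota_yP\notin S$. Then $y$ is a local coordinate at $P$, and no other point of $S$ has the same $y$. By \eqref{eqall}, $\lambda$ kills $\D_P(\tilde Bg)$ for all germs $g$ at $P$. If $\tilde B(P)\ne0$, these exhaust the germs at $x(P)$, which is impossible. So $\tilde B(P)=0$.

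The smooth zeros of $\tilde B$ are the roots of $B$, with $P_a,P_b$ replaced by $\tau^mP_a,\tau^nP_b$. An orbit of $\langle\iota_x,\iota_y\rangle$ which meets $S$ is infinite, so it contains a point $P$ as above, and thus a root of $B$. By (G1) the orbit is a two-sided infinite path with edges $\iota_x,\iota_y$. Both extreme points of $S$ on this path are then zeros of $\tilde B$. This contradicts (G1) and proves the claim.

The case $d=1$ shows that for $N\ge2$ such an $\ell$ has non-zero restriction to $V_{m-1,n}$ and to $V_{m,n-1}$. For $N=1$ this also holds, because \eqref{eqT} is non-constant for $c=a_1'$ and $c=b_1'$. At a smooth marked point this follows from (G1), and at a singular one from (G2) with $k=-1$. Hence $\ell$ is determined by $\ell(1)$. So $T$ is injective and there is a unique solution. It is regular by the claim with $m=n=d$.
\end{proof}

Consider the data which satisfy the conclusion of Proposition \ref{propsing}. The \emph{class} of such a datum records the following:
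\begin{itemize}
\item the type of $Q$;
\item the intersection multiplicities of $B$ with the branches at the singular points (on the doubled diagonal, the multiplicities of the roots of $\sigma$);
\item for each marked point, the singular point at which it lies or the component of which it is a smooth point.
\end{itemize}
We disregard the ordering of the components, the singular points and the marked points. Thus, as in \cite{vdBR}, we do not distinguish $q$ from $1/q$.

The classes are parametrized in Section \ref{secmeas} and Appendix \ref{secapp}. In each of them the smooth roots move independently, except for one relation among all six when $B$ avoids the singular points. Moreover, the slope of $B$ is non-constant wherever it is not required to be tangent. So (G1) and (G2) hold outside a countable union of hypersurfaces, and we arrive at the classification.

\begin{theorem}\label{thmclasses}
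Assume \textup{(H)}. Every regular limit of elliptic systems is of one of the following kinds.
\begin{enumerate}
\item It is the unique solution of a non-resonant datum. This datum belongs to one of $1$, $38$ or $24$ classes, according as $\Lambda$ has rank $2$, $1$ or $0$.
\item It solves a resonant datum. It then varies in at most a pencil of solutions, and its restrictions to $\bigcup V_{M,0}$ and $\bigcup V_{0,M}$ are each annihilated by a fixed form.
\end{enumerate}
Conversely, in each class every datum outside a countable union of hypersurfaces has a unique solution, and this solution is a regular limit.
\end{theorem}

The second kind does occur. Take $x(u)=q^u$, $P_a=(\infty,\infty)$ and $P_b=(0,0)$. Then $B$ restricts to $x(\lambda_\pm x-\mu_\pm)$ on the components $y=q^{\pm1/2}x$, and the Pearson equation reads
\[
(q^k\lambda_+-\lambda_-)L(x^{k+1})=(q^k\mu_+-\mu_-)L(x^k),\qquad k\in\Z.
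\]
If $\lambda_+=\mu_+=q$ and $\lambda_-=\mu_-=1$, the solutions are
\[
L(x^k)=1\quad(k\ge0),\qquad L(x^k)=c\quad(k<0),
\]
with $c$ arbitrary. The Gram determinants are $(1-c)^n$, so for $c\ne1$ this is a regular limit with $q$ fixed.

It solves no non-resonant datum. Indeed, any datum with these poles gives a recurrence as above, or its analogue with $k$ in place of $q^k$. The equations for $k\ge0$ force $\lambda_\pm=\mu_\pm$, and the one for $k=-1$ then gives $T(y^{-1})=0$. Pencils of solutions play a similar role for the finite para-Racah polynomials and their relatives \cite{CGN}.

\section{Measures and the Askey scheme}\label{secmeas}

We now list the classes of rank zero. For the marked points we borrow the letters of \cite{vdBR}. Two smooth points are denoted $v2$ if they lie on the same component, and $vv$ if not. One smooth and one singular point are denoted $vp$. Two singular points are denoted $as$ if they coincide, and $pp$ if not. The $as$ classes consist of orthogonal polynomials.

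On the cuspidal curve put $x=s^2$ and $y=(s+\frac12)^2$. The restriction $b(s)$ of $B$ is an arbitrary combination of $s^6+s^5$ and polynomials of degree at most four. The curve $B=0$ misses the cusp if $\deg b=6$. It passes through it smoothly exactly if $\deg b$ is $4$ or $3$.

On the tangent components $y=x\pm\frac12$, write $B=B_0(x)+yB_1(x)$. The restrictions are $b_\pm=B_0+(x\pm\frac12)B_1$, and both are non-zero. The curve $B=0$ misses the singular point if $\deg B_1=2$. Otherwise it is smooth there exactly if $\deg(b_++b_-)=2$ or $\deg(b_+-b_-)=1$.

On the doubled diagonal, $B$ is given by the pair $(\sigma,\sigma_1)$ from Lemma \ref{lemker}. Smoothness means that $\sigma_1$ does not vanish at a multiple root of $\sigma$.

Up to symmetries we obtain the following table. The products in the first three rows run over $6$, $4$ and $3$ indices, and those in the next two rows over $3$ and $2$ indices.

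\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l|l}
Restriction of $B$&Weight $w$&Classes&Polynomials\\\hline
$b=\prod_6(s+t_r)$, $\sum t_r=1$&$\prod\Gamma(t_r\pm s)/\Gamma(\pm2s)$&$v2$&\\
$b=\prod_4(s+t_r)$&$\prod\Gamma(t_r\pm s)/\Gamma(\pm2s)$&$v2,vp,as$&Wilson\\
$b=\prod_3(s+t_r)$&$\prod\Gamma(t_r\pm s)/\Gamma(\pm2s)$&$v2,vp,as$&cont.\ dual Hahn\\\hline
$b_+=-\prod_3(x+t_r)$, $b_-=\prod_3(t_r'-x)$&$e^{\pi ix}\prod\Gamma(t_r+x)\Gamma(t_r'-x)$&$v2,vv$&\\
$b_+=\prod_2(x+t_r)$, $b_-=\prod_2(t_r'-x)$&$\prod\Gamma(t_r+x)\Gamma(t_r'-x)$&$v2,vv,vp,as$&cont.\ Hahn\\
$b_+=c(x+t)$, $b_-=t'-x$, $c\ne0,-1$&$c^x\Gamma(t+x)\Gamma(t'-x)$&$vv,vp,as$&Meixner\\
$b_+=c(x+t)$, $b_-=1$, $c\ne0$&$c^x\Gamma(t+x)$&$vp,as$&Charlier\\\hline
$\sigma=x(1-x)$, $\sigma_1=(\sigma w)'/w$&$x^\alpha(1-x)^\beta$&$as,pp$&Jacobi\\
$\sigma=x$, $\sigma_1=(\sigma w)'/w$&$x^\alpha e^{-x}$&$as,as,pp$&Laguerre, Bessel\\
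$\sigma=1$, $\sigma_1=(\sigma w)'/w$&$e^{-x^2}$&$as$&Hermite
\end{tabular}
\end{center}
In the fourth row $\sum(t_r+t_r')=1$. In the ninth row the Laguerre polynomials have their poles at $\infty$, and the Bessel polynomials at $0$. There are $7+11+6=24$ classes in all.

\begin{proposition}
For generic parameters, $L|_{V_{m,n}}$ is a multiple of integration against $w\,ds$ in rows 1--3, and against $w\,dx$ in the other rows, over the following contours.
\begin{itemize}
\item In rows 1--6 the contour runs from $-i\infty$ to $i\infty$ and separates the decreasing from the increasing sequences of poles of the gamma functions. In rows 1--3 it is symmetric under $s\mapsto-s$, and in row 6 we take $|\arg c|<\pi$.
\item In row 7 it is a loop from $-\infty$ around the poles.
\item In rows 8--10 it is the Pochhammer contour, a Hankel contour and the real line, respectively.
\end{itemize}
In locating the poles in rows 1--7, the parameter of a smooth marked point $P_a$ or $P_b$ is decreased by $m$ or $n$, respectively.
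\end{proposition}
\begin{proof}
The integrals converge by Stirling's formula. In rows 1--3, $w\,TF$ is a multiple of $\Phi(s)+\Phi(-s)$, where
\[
\Phi(s)=\frac{w(s)\,b(s)\,F((s+\frac12)^2)}{2s}
\]
is an odd function of $s+\frac12$. In rows 4--7, $w\,TF$ is a multiple of $\Phi(x)-\Phi(x-1)$, where $\Phi=w\,b_+F(x+\frac12)$. In both cases the poles of $F$ prolong the sequences of poles of the gamma functions. The required shift of the contour therefore crosses no pole, and the integral vanishes. In rows 8--10, $w\,TF$ is a multiple of $(\sigma wF)'$.

By uniqueness of the solution, it remains to see that the total mass is not identically zero. In rows 1--3 the weight is positive on the imaginary axis for positive $t_r$. In rows 4--6 the mass has a pole when some $t_r+t'_r$ tends to $0$. In row 7 it is a non-zero multiple of $c^{-t}e^{-1/c}$. The last three cases are classical.
\end{proof}

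The finite families of the Askey scheme are non-regular specializations of the $as$ classes, and Proposition \ref{propsuf} applies to them too. The Meixner--Pollaczek polynomials lie in the Meixner class. The first row gives Wilson's rational functions \cite{W}, and the $pp$ class of row 8 gives Askey's polynomials on the unit circle \cite{A}.

General members of different classes are inequivalent. Suppose first that a marked point, say $P_a$, is smooth. The $a_i$ are then consecutive values of the rational function $x(u)$, so the poles determine $f$ and the marked points. Two independent choices of $B$ for the same system would have a combination with $T(1/(y-a_1'))=0$. The proof of Lemma \ref{lemker}(c) would then contradict the claim in the proof of Proposition \ref{propgen}. The remaining classes are the nine classical families of polynomials, and two families of Laurent polynomials with visibly different moments.

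\section{The remaining bases}\label{secsharp}

By Propositions \ref{propell} and \ref{propgen}, the set of elliptic systems with given bases depends only on the curve $\C^*/p^\Z$ and the point $q$ on it. After modular transformations and passing to a subsequence, we can therefore assume that $(p_k,q_k)\to(p_0,q_0)$ with $|p_0|<1$. We can also arrange that $q_0\in\C^*$ if $p_0\neq0$, and that $q_0=1$ if $q_0\in p_0^\Z$. The cases not covered by (H) are then those in which $q_0$ is a non-trivial torsion point, or $p_0=0$ and $q_0\in\{0,\infty\}$.

In a Pearson system the sequence $a_i$ is either constant or takes each value at most twice. To see that Theorem \ref{thmmain} fails in the excluded cases, it thus suffices to find regular limits whose poles are periodic but not constant.

\begin{proposition}
Let $(p_k,q_k)\to(p_0,q_0)$, where $q_0$ has finite order $N\ge2$ in $\C^*/p_0^\Z$ (in $\C^*$ if $p_0=0$). Then there is a regular limit whose poles $a_i$ have period $N$.
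\end{proposition}
\begin{proof}
For disjoint sets $\{a_i\}_{i\ge0}$ and $\{b_j\}_{j\ge0}$, let $L(g)$ be the sum of the residues at the $a_i$ of
\[
\frac{(a_0-b_0)\,g(x)\,dx}{(x-a_0)(x-b_0)}.
\]
This system depends continuously on the poles. It is regular, with the Takenaka--Malmquist functions
\[
R_n=\prod_{i=1}^n\frac{x-b_{i-1}}{x-a_i},\qquad S_n=\prod_{i=1}^n\frac{x-a_{i-1}}{x-b_i},\qquad L(R_nS_m)=\delta_{n,m}\frac{a_0-b_0}{a_n-b_n}.
\]
If $a_i=X(t_4q^{-i})$ and $b_j=X(t_5q^{-j})$, then \eqref{eqT} shows that it solves the datum with $B=(x-a_0)(x-b_0)(y-c)$. By Proposition \ref{propsuf} it is a limit of elliptic systems with the fixed bases $p,q$. Now let $(p,q)=(p_k,q_k)$, with generic fixed $t_4,t_5$, and with $X$ converging to a function of degree two. A diagonal argument finishes the proof.
\end{proof}

Less elementary limits at torsion points are known; the Bannai--Ito polynomials at $q_0=-1$ are an example \cite{TVZ2}. The case $q_0=0$ contains a further basic hypergeometric family. Replacing $q$ by $q/p$ in the next proposition also covers $q_0=\infty$.

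\begin{proposition}
Let $p=\epsilon^4$, $q=\epsilon^2\kappa^2$, $\hat q=\kappa^4$, and
\[
(t_0,\dots,t_5)=\Big(\frac{\epsilon s_0}\kappa,\frac{\epsilon s_1}\kappa,\frac{\kappa s_2}\epsilon,\frac{\kappa s_3}\epsilon,\epsilon^2s_4,\epsilon^4s_5\Big),\qquad X(z)=-\frac{\kappa\,\theta(\epsilon^2z^{\pm1})}{\epsilon\,\theta(z^{\pm1})}.
\]
Here $\prod s_r=\kappa^2$, the constants are generic, and $|\kappa|,|s_0|,\dots,|s_3|<1$. As $\epsilon\to0$ through generic values, the elliptic systems tend to a regular system with poles $(a_i)=(\infty,0,\infty,\dots)$ and $(b_j)=(0,\infty,0,\dots)$. Its functional is a multiple of integration over $|x|=1$ against
\[
\frac{(x^2,\hat qx^{-2};\hat q)}{(s_0x^{\pm1},s_1x^{\pm1},s_2x,\hat qs_2/x,s_3x,\hat qs_3/x;\hat q)}\frac{dx}x .
\]
This is the weight of the nonsymmetric Askey--Wilson polynomials \cite{NS}.
\end{proposition}
\begin{proof}
As $\epsilon\to0$, we have $\theta(\epsilon^kv)\to1$ for $0<k<4$, and $\theta(v)\to1-v$. All other asymptotics follow from $\theta(pv)=\theta(1/v)=-\theta(v)/v$. For $z=\epsilon x/\kappa$ we find $X(z)\to x$, and the poles converge as stated.

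As in Proposition \ref{propell}, $L$ kills $\phi(z)+\phi(1/z)\in V_{n,n}$, where
\[
\phi(z)=\frac{\prod_r\theta(t_rz)}{z\,\theta(z^2)}\,\frac{\theta(\epsilon^2w^{\pm1})^j\,\theta(w^{\pm1})^{j'}}{\prod_{i=1}^{2n}\theta(e_iw^{\pm1})},\qquad j+j'=2n-1,
\]
and the $X(e_i)$ are the poles $a_i',b_i'$. Each $e_i$ has odd order in $\epsilon$. Replacing it by a suitable $p^ke_i^{\pm1}$ only rescales $\phi$, so we may take it of order one. Up to non-zero constants we then have
\begin{align*}
\phi(z)&\sim\epsilon^{2j-2n}\,x^{-1}(1-s_2x)(1-s_3x)(x+1/x-2)^j,\\
\phi(1/z)&\sim\epsilon^{-1}\,x(1-s_0/x)(1-s_1/x)(x+\hat q/x-2\kappa^2)^{j'}.
\end{align*}
The first term dominates for $j<n$, and the second for $j'<n$. For $j=j'$ the coefficients of $x^{\pm(j+1)}$ in the two limits have determinant $s_0s_1s_2s_3\hat q^j-1\neq0$. So these $2n$ Laurent polynomials, together with $1$, form a basis of the limiting $V_{n,n}$. Hence $L$ converges to the unique normalized functional which kills them.

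The stated weight times a polynomial of the first kind is odd under $x\mapsto1/x$. Times one of the second kind, it is odd under $x\mapsto\hat q/x$. Its integral thus kills them all. Finally, the Gram determinants are, up to sign, the Toeplitz determinants of the weight. These tend to $1$ as $\hat q,s_0,\dots,s_3\to0$, so they are generically non-zero.
\end{proof}

\appendix
\section{The basic hypergeometric classes}\label{secapp}

A curve through a node is smooth there exactly if it meets one of the two branches with multiplicity one.

On the irreducible nodal curve put $x=z+1/z$. The form $B$ restricts to a combination of $z^{-3},\dots,z^3$, subject only to the condition that the extreme coefficients have ratio $q$. So its multiplicities at the node are $(0,0)$, or $(1,j)$ with $1\le j\le5$.

On the components $y=q^{\pm1/2}x$, it restricts to non-zero polynomials $b_\pm$ of degree at most three. These are subject only to having equal constant terms, and cubic coefficients in the ratio $q$. So the multiplicities at each node are $(0,0)$ or have minimum one, and on each component they add up to at most three.

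In both cases, at a node with multiplicities $(1,1)$ the slope of $B$ is a M\"obius function of the ratio of the two leading coefficients there. This ratio is non-constant in every class.

We name each class as in the degeneration scheme of \cite{vdBR}. The digits count the unmarked roots on the smooth part of each component, and then at each node. Within each of these two groups they are in decreasing order.

\begin{center}
\begin{tabular}{c|c|l}
Multiplicities at the nodes&Smooth roots&Classes\\\hline
$(0,0)$&6&$40v2$\\
$(1,1)$&4&$22v2,\ 31vp,\ 40as$\\
$(1,2)$&3&$13v2,\ 22vp,\ 31as$\\
$(1,3)$&2&$04v2,\ 13vp,\ 22as$\\
$(1,4)$&1&$04vp,\ 13as$\\
$(1,5)$&0&$04as$\\\hline
$(0,0),(0,0)$&$3+3$&$3100v2,\ 2200vv$\\
$(1,1),(0,0)$&$2+2$&$2020v2,\ 1120vv,\ 2110vp,\ 2200as$\\
$(1,2),(0,0)$&$2+1$&$1030v2,\ 1030vv,\ 1120vp,\ 2020vp,\ 2110as$\\
$(1,3),(0,0)$&$2+0$&$0040v2,\ 1030vp,\ 2020as$\\
$(1,1),(1,1)$&$1+1$&$0022vv,\ 1021vp,\ 1120as,\ 1111pp$\\
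$(1,2),(1,1)$&$1+0$&$0031vp,\ 0022vp,\ 1021as,\ 1030as,\ 1021pp$\\
$(1,2),(2,1)$&$0+0$&$0031as,\ 0022pp$
\end{tabular}
\end{center}

This gives $13+25=38$ classes. In the limits of \cite{vdBR}, where $t_r$ has order $p^{\alpha_r}$ and $z$ has order $p^\zeta$, the root $1/t_r$ tends to a smooth point if $\alpha_r\equiv\pm\zeta\pmod1$. Otherwise it tends to a node. So each of their 38 systems lies in the class of the same name.

\end{document}
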